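\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\paragr}[1]{\smallskip\noindent{\sffamily\bfseries #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mc}{\textsc{Max-Cut}}
\newcommand{\nmc}{\textsc{Node-Max-Cut}}
\newcommand{\cf}{\textsc{Circuit-Flip}}
\newcommand{\algo}{\textsc{FlatZones}}
\newcommand{\Sel}{\mathit{Sel}}
\newcommand{\Gd}{\mathit{Guard}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Acc}{\mathit{Accept}}

\title{\bf Computing Equilibria in Weighted Congestion Games\\ on Extension-Parallel Networks with Identity Latencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fotakis, Kandiros, Lianeas, Mouzakis, Patsilinakos and Skoulakis proved that finding a pure Nash equilibrium of a linear weighted congestion game is PLS-complete under either of two restrictions: a single-commodity series-parallel network, or identity latency functions. They asked what happens when both are imposed, and what happens on extension-parallel networks. We show that the problem is PLS-complete with identity latencies on single-commodity extension-parallel networks, even if every path meets only a constant number of branching vertices. On networks with $m$ edges, hardness persists for $(1+m^{-\delta})$-approximate equilibria, for every fixed $\delta>0$. We also give a quasipolynomial-time approximation scheme for identity latencies on all single-commodity networks. It shows that hardness cannot reach any factor $1+m^{-o(1)}$, unless all of PLS can be solved in subexponential time. Finally, the same reduction strengthens the PLS-completeness of Node-Max-Cut from exact to $(1+N^{-\delta})$-approximate equilibria, where $N$ is the number of vertices.
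\end{abstract}

\section{Introduction}

The class PLS of Johnson, Papadimitriou and Yannakakis \cite{JPY88} captures the search for local optima when each improving step can be found efficiently. Its complete problems include \cf{} \cite{JPY88} and \mc{} under single-vertex flips \cite{SY91}. It is also the natural class for pure Nash equilibria (PNE) of congestion games, because these are the local minima of a potential function.

With unweighted players, the structure of the network largely decides the complexity. Finding a PNE is PLS-complete on multi-commodity networks \cite{FPT04}, even with linear latencies \cite{ARV08}. It takes polynomial time on single-commodity networks \cite{FPT04}. On series-parallel networks, it is enough to insert the players greedily \cite{FKS05b}. On the smaller class of extension-parallel networks, every best response sequence of $n$ players stops within $n$ steps \cite{Fot10}.

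Weighted games with linear latencies also have a potential function \cite{FKS05}, and on parallel links a greedy algorithm finds a PNE \cite{FKKMS09}. Fotakis et al.\ \cite{FKLMPS} showed that weights make the problem PLS-complete in two incomparable settings. In the first, the network is single-commodity and series-parallel, and the latency slopes span an exponential range. In the second, every edge has the identity latency $\ell(x)=x$, and the players have their own origins and destinations in a grid-like network. The second result rests on their theorem that \nmc{}, the vertex-weighted form of \mc{}, is PLS-complete. Each reduction needs a way to confine the players to prescribed paths: the slopes in one case, and the terminals in the other. The first open problem of \cite{FKLMPS} removes both. It asks for the complexity with identity latencies on series-parallel, or extension-parallel, networks. We know of no later progress on it.

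\paragr{Contributions.}
We settle both versions of this problem. In Section~\ref{sec:hard}, we show that finding a PNE is PLS-complete on single-commodity extension-parallel networks with identity latencies (Theorem~\ref{thm:main}). This implies both PLS-completeness results of \cite{FKLMPS} for congestion games. The hard networks are trees whose leaves are merged into the destination, and each path has a constant number of branching vertices. One branching vertex corresponds to the easy case of parallel links. The theorem also holds for $(1+m^{-\delta})$-approximate equilibria, where $m$ is the number of edges and $\delta>0$ is any constant.

In Section~\ref{sec:algo}, we show that this range of approximation factors is the right one. For $n$ players with identity latencies on any single-commodity network, a $(1+\eps)$-approximate equilibrium can be found in time $(nm/\eps)^{O(\eps^{-1}\log 2m)}$ times a polynomial in the input length (Theorem~\ref{thm:algo}). The weights are arbitrary.

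In Section~\ref{sec:switch}, we describe the reduction from \cf{} on which the hardness rests. It also shows that finding a $(1+N^{-\delta})$-approximate equilibrium of \nmc{} on $N$ vertices is PLS-complete (Theorem~\ref{thm:nmc}). Fotakis et al.\ give an approximation scheme for \nmc{} whose running time is exponential in the number of distinct weights. By Theorem~\ref{thm:nmc}, there is no fully polynomial scheme unless all of PLS is solvable in polynomial time.

\paragr{Related Work.}
The greedy algorithm of \cite{FKS05b} handles weighted players on series-parallel networks when the best response to a given load does not depend on the player's weight. Accordingly, our networks use paths of different lengths. Chien and Sinclair \cite{CS11} proved fast convergence to $(1+\eps)$-approximate equilibria in symmetric unweighted games with a bounded jump condition. For linear weighted games, Caragiannis et al.\ \cite{CFGS15} reach the factor $\frac{3+\sqrt5}{2}+\eps$ in polynomial time. Constant factors are also attainable in cut games \cite{BCK10}, while unrestricted latency functions make approximation PLS-hard \cite{SV08}. Recently, Anagnostides, Panageas and Yan \cite{APY26} proved that finding a mixed equilibrium of a linear multi-commodity network game is CLS-complete.

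Several of our tools have precedents. Encoding a bit by the majority of an odd number of equal players, and reserving the cheapest routes for the heaviest players, come from the series-parallel reduction of \cite{FKLMPS}. Our gadget for \nmc{} is a variant of their \emph{Leverage} gadget. Simulating a circuit with decreasing weights is standard \cite{SY91}. Viewing local search as a binary search in which positive answers carry witnesses goes back to Buss and Kraj\'\i\v{c}ek \cite{BK94}. Our separation of weights is a single-crossing argument, as in screening models \cite{MR78}. The use of two improvement thresholds and of partial potentials in our algorithm is taken from \cite{CFGS15}.

\section{Basic Definitions and Notation}\label{sec:prelim}

\paragr{PLS Reductions and Completeness.}
An instance of \cf{} is a Boolean circuit $C$, whose output on input $y$ is read as a binary number $C(y)$. A solution is a string $y$ such that no string at Hamming distance one has a larger value. This problem is PLS-complete \cite{JPY88}, and it is the only hardness result that we use. To prove a problem PLS-hard, we map $C$ to an instance, and every solution of that instance to a solution for $C$, both in polynomial time.

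\paragr{Weighted Congestion Games.}
We consider directed networks with one origin $o$, one destination $d$ and identity latencies. Player $i$ has a rational weight $w_i>0$ and picks an $o$--$d$ path $s_i$. The \emph{load} of an edge is the total weight of its users. The cost $c_i$ of player $i$ is the sum of the loads on $s_i$. She is \emph{$\gamma$-content} if $c_i$ is at most $\gamma$ times the cost of her best response. A configuration is a \emph{$\gamma$-approximate equilibrium} if all players are $\gamma$-content, and a PNE if this holds for $\gamma=1$. When player $i$ moves, the potential \cite{FKS05}
\begin{equation}\label{eq:potential}
\Phi=\sum_i w_i^2|s_i|+\sum_{i<j}w_iw_j|s_i\cap s_j|
\end{equation}
changes by $w_i$ times the change of $c_i$. Hence finding an exact or approximate equilibrium is in PLS.

A network is \emph{extension-parallel} if it is a single edge, a parallel composition of two extension-parallel networks, or a series composition of one such network and a single edge. These networks are series-parallel. Merging the leaves of an out-tree into $d$ gives an extension-parallel network. The \emph{branching depth} of a tree or network is the largest number of vertices of out-degree at least two on a path.

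\paragr{Node-Max-Cut.}
The input is a graph with positive vertex weights, and each vertex picks side $0$ or $1$. A cut is a \emph{$(1+\eps)$-approximate equilibrium} if, for every vertex, its neighbors on its own side weigh at most $1+\eps$ times as much as its neighbors on the other side. For $\eps=0$, these are the locally maximum cuts when each edge weighs the product of its endpoints' weights. The cut value is a potential, so this problem is also in PLS.

\paragr{Switch Systems.}
Both reductions pass through the following problem. A \emph{switch} $i$ has two \emph{positions}, on and off, and a \emph{unit} $\sigma_i>0$. Each position $x$ has a \emph{fee} $\varphi(x)\ge0$. Positions of distinct switches may be joined by an undirected \emph{bond} or by a directed \emph{wire}, each with a positive \emph{strength}. A \emph{state} chooses one position of every switch. The \emph{cost} of a position $x$ is $\varphi(x)$ plus the strengths of those bonds at $x$, and wires into $x$, whose other end is chosen. Thus a wire costs its source nothing. A state is \emph{stable} if no switch $i$ can lower its cost by $\sigma_i$ or more by changing position.

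Let $n$ be the total number of switches, bonds and wires, and let $B$ be the least power of $4$ with $B\ge256n$. The system is \emph{regular} if the following hold. The data in (R3) and (R4) are part of the input.
\begin{itemize}
\item[(R1)] Fees are integers. Each unit has the form $B^k$, and each strength the form $B^k$, $2B^k$ or $4B^k$, for some integer $k\ge0$.
\item[(R2)] Every wire leaving switch $i$ has strength $2\sigma_i/B$. Every bond at $i$ and every wire entering $i$ has strength in $[\sigma_i,B^5\sigma_i]$. The fees of $i$ are at most $B^5\sigma_i$.
\item[(R3)] Each switch has a \emph{rank} $\rho_i\in\{0,1,2,3\}$. Bonds join switches of different ranks, and each position has at most one bond to a switch of smaller rank.
\item[(R4)] Each switch has a number $\alpha_i\in[B^{-3}\sqrt{\sigma_i},B^3\sqrt{\sigma_i}]$ that is a power of two, and its positions carry the \emph{labels} $0$ and $1$ in some order. Every bond between $i$ and $j$ joins equally labeled positions and has strength $\alpha_i\alpha_j$.
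\end{itemize}
The units may span an exponential range, but by (R2) each switch sees only a polynomial range. We use (R3) for congestion games and (R4) for \nmc{}.

\section{Hardness of Computing Equilibria on Extension-Parallel Networks}\label{sec:hard}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that finding a PNE is PLS-complete for weighted congestion games with identity latencies on single-commodity extension-parallel networks of branching depth at most $c$. For every fixed rational $\delta>0$, the same holds for finding a $(1+m^{-\delta})$-approximate equilibrium, where $m$ is the number of edges.
\end{theorem}

We reduce from regular switch systems, which are PLS-hard by Theorem~\ref{thm:switch}. The first step produces a game on a tree in which each participant is restricted to two routes. The second step lifts that restriction. Full proofs of both steps are in Appendix~\ref{app:hard}.

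\subsection{From Switch Systems to Tree Games}

A \emph{tree game} has a rooted tree with $2n$ leaves and $n$ \emph{types}, of weights $w_1>\dots>w_n>0$. Each type owns two leaves, and $w(x)$ is the weight of the owner of leaf $x$. Let $r(x,z)$ be the number of edges common to the paths from the root to $x$ and to $z$. A state $s$ chooses one leaf $s_i$ of each type $i$. The cost of a leaf $x$ of type $i$ is
\[ C_i(x,s)=f(x)+\sum_{j\ne i}w_j\,r(x,s_j), \]
where $f(x)$ is a given number. The state is \emph{settled} if $C_i(s_i,s)\le C_i(x,s)+2w_i$ for every type $i$ and both of its leaves $x$. For an integer $\Lambda$, the game is \emph{$\Lambda$-bounded} if
\begin{itemize}
\item[(T1)] $n$ and the height of the tree are at most $\Lambda$, and $0\le f(x)\le\Lambda w(x)$ for all $x$;
\item[(T2)] $w_{i+1}\le(1-1/\Lambda)w_i$ for all $i<n$;
\item[(T3)] $w(z)\le\Lambda w(x)$ whenever $r(x,z)>0$.
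\end{itemize}

\begin{lemma}\label{lem:tree}
From a regular switch system, one can construct in polynomial time a $\Lambda$-bounded tree game with $\Lambda=B^{O(1)}$ and branching depth $O(1)$, such that every settled state yields a stable state of the system.
\end{lemma}

By (R3), the bonds form a forest of bounded height on the positions. We give each position a path that branches off the path of its parent, and the depth of the branching point encodes the strength of their bond. Weights drop by a large polynomial factor with each rank, which makes all other overlaps negligible.

\subsection{From Tree Games to a Single Commodity}

\begin{lemma}\label{lem:sym}
From a $\Lambda$-bounded tree game, one can construct a weighted congestion game with identity latencies on a single-commodity extension-parallel network, and a number $\eps_0=1/\poly(\Lambda)$, such that every $(1+\eps_0)$-approximate equilibrium yields a settled state. The construction takes time polynomial in $\Lambda$ and the input length, and increases the branching depth by at most two. The network can be padded with arbitrarily many further edges without changing $\eps_0$ or the branching depth.
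\end{lemma}

Each type is replaced by $2K+1$ players, where $K=\poly(\Lambda)$. Each leaf is continued by a \emph{lane}, which is a shared path followed by many parallel paths to $d$. The load on the shared path acts as an entry price. The length of a parallel path acts as a charge per unit of weight. We choose the lengths so that every equilibrium places each type in its own two lanes, with $K$ players in one and $K+1$ in the other. The fuller lane gives the choice of the type.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in PLS was noted in Section~\ref{sec:prelim}. For hardness, compose Theorem~\ref{thm:switch} with Lemmas~\ref{lem:tree} and~\ref{lem:sym}, and pad the network until $m^{-\delta}\le\eps_0$. Its size remains polynomial. Every PNE is an approximate equilibrium, so both claims follow.
\end{proof}

\section{Computing Approximate Equilibria for Identity Latencies}\label{sec:algo}

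We now allow any single-commodity network with $m$ edges and $n$ players. Our algorithm, \algo{}, inserts the players from heavy to light. The danger is that a light player triggers a move of a slightly heavier one, and so on through an exponential range of weights.

To stop such cascades, consider the length of a shortest path that avoids all players heavier than $W$. As $W$ decreases, this length can grow by a factor $1+\eps$ only $O(\eps^{-1}\log 2m)$ times while it is finite. So there are frequent ranges of $W$ over which it is nearly constant. Players with weights in such a range already pay nearly the least they could ever pay. If they are allowed only substantial improvements, a cascade dies out among them, and all heavier players can be fixed for good. Appendix~\ref{app:algo} gives the algorithm and proves the following.

\begin{theorem}\label{thm:algo}
For every rational $\eps\in(0,1]$ and every weighted congestion game with identity latencies on a single-commodity network, \algo{} finds a $(1+\eps)$-approximate equilibrium in time $(2nm/\eps)^{O(\eps^{-1}\log 2m)}$ times a polynomial in the input length.
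\end{theorem}

Thus PLS-hardness for a constant $\eps$ would give quasipolynomial algorithms for all of PLS. Hardness for any $\eps=m^{-o(1)}$ would give algorithms that run in time $2^{N^{o(1)}}$ on inputs of length $N$.

\section{PLS-Hardness of Switch Systems and Approximate \nmc{}}\label{sec:switch}

\begin{theorem}\label{thm:switch}
Finding a stable state of a regular switch system is PLS-hard.
\end{theorem}

\begin{theorem}\label{thm:nmc}
For every fixed rational $\delta>0$, finding a $(1+N^{-\delta})$-approximate equilibrium of \nmc{} on $N$ vertices is PLS-complete.
\end{theorem}

Both proofs are in Appendix~\ref{app:switch}. Given a circuit $C$ with $\mu$ outputs, the system holds a binary number $b=b_1\dots b_\mu$. If $b_j=1$, it also holds a certificate that some string has value at least $b_1\dots b_{j-1}10\dots0$. Certificates are independent sets in a fixed graph. A circuit of \emph{Gate} gadgets decodes the best certified string $y$ and offers certificates for the best neighbor of $y$. If that neighbor had value greater than $b$, some zero bit of $b$ would be offered a valid certificate. We show that this cannot happen in a stable state.

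Units decrease along the gates, so an offer is made by switches far too weak to change $b_j$. It is carried upward by a chain of \emph{Amplifier} gadgets. An amplifier outputs only valid certificates, and it outputs one whenever its input is valid. Its output units are $B$ times its input units.

\paragr{Technical Novelty.}
The reductions of \cite{SY91,FKLMPS} alternate between two copies of the circuit, and they steer heavy vertices by biases that are exponentially smaller than the other forces on those vertices. An approximate equilibrium can ignore such biases. In our construction, a signal gains only a polynomial factor at a time, and its validity is checked again after every gain. Each decision therefore has an inverse-polynomial relative margin. This margin gives hardness of approximation. It is also what lets us separate the weights as in (T2) and work with paths of polynomial length, so we rely on it even for exact equilibria.

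\section{Conclusions and Future Work}

Player weights alone make equilibrium computation PLS-complete, even when all edges are identical and all players choose among the paths of one tree. The problem stays hard for $\eps=m^{-\delta}$ and becomes subexponential for $\eps=m^{-o(1)}$.

We do not claim that our reductions are tight in the sense of \cite{SY91}. In particular, we do not extend the lower bound of \cite{FKLMPS} on the length of best response sequences to our networks. We also have not determined the least branching depth at which hardness begins. Finally, Theorem~\ref{thm:algo} leaves open whether polynomial time suffices for every fixed $\eps$.

\appendix

\section{The Proofs of the Lemmas of Section~\ref{sec:hard}}\label{app:hard}

\subsection{The Proof of Lemma~\ref{lem:tree}}

Let $\mathcal S$ be a regular system with $n$ switches, bonds and wires in total.

\paragr{Removing the Wires.}
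Replace each wire from $x$ to $z$, of strength $J$, by a new switch of unit $J/2$ and rank $4$, called a \emph{link}. Its off position has fee $0$ and a bond of strength $4J$ to $x$. Its on position has fee $2J$ and a bond of strength $J$ to $z$. The resulting system $\mathcal S'$ has at most $n$ switches.

Consider a state of $\mathcal S'$ in which no switch $i$ can gain more than $\sigma_i/4$. If $x$ is chosen, the link costs $4J$ when off and at most $3J$ when on. Otherwise it costs $0$ when off and at least $2J$ when on. So the link is on exactly when $x$ is chosen, and it charges $z$ what the wire did. The bonds to off positions of links add at most $4n\cdot2\sigma_i/B\le\sigma_i/32$ to the costs of an original switch $i$. Hence the state restricts to a stable state of $\mathcal S$. It remains to obtain such a state of $\mathcal S'$.

\paragr{The Weights.}
Call $z$ the \emph{parent} of position $x$ if they are bonded and $z$ has smaller rank. Let $J_x$ be the strength of that bond. By (R3), the bonds of $\mathcal S'$ form a rooted forest of height at most $4$ on the positions. Every bond at switch $i$ has strength in $[\sigma_i/B,B^5\sigma_i]$, so the units of bonded switches are within a factor $B^6$. A path in the forest has at most $8$ bonds. Thus all units and strengths in one component are within a factor $\Gamma=B^{54}$ of each other.

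Let $Z$ be the least power of two with $Z\ge64n\Gamma^2$. Number the switches $1,2,\dots$, and make switch $i$ a type of weight $w_i$, where
\[ \omega_i=\sqrt{\sigma_i}\,Z^{-\rho_i},\qquad w_i=\Bigl(1+\frac{i}{nZ}\Bigr)\omega_i . \]
Each $\omega_i$ is a power of two. Write $\omega(x)=\omega_i$ for the positions $x$ of $i$. Then
\begin{equation}\label{eq:drop}
\omega(x)/\omega(z)\le\Gamma/Z\qquad\text{whenever $x$ is a proper descendant of $z$.}
\end{equation}

\paragr{The Tree.}
If a position $x$ of $i$ has a position of $j$ as its parent, put
\[ d_x=\frac{ZJ_x}{\omega_i\omega_j}=Z^{1+\rho_i+\rho_j}\frac{J_x}{\sqrt{\sigma_i\sigma_j}} . \]
Here $1\le\rho_i+\rho_j\le7$. The last fraction lies in $[1/B,B^5]$ and has the form $2^aB^{k/2}$, with $a\in\{0,1,2,3\}$ and $k$ an integer. So $d_x$ is an integer in $[1,Z^9)$, and it takes only $O(1)$ distinct values. If the parent $z$ of $x$ has a parent $z'$, then $d_x/d_z=(J_x/J_z)\,\omega(z')/\omega(x)\ge Z/\Gamma^2>1$.

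Process the positions with parents before children. For each $x$, add a new path, its \emph{spine}, that ends at depth $Z^9$ in a leaf also called $x$. If $x$ has no parent, the spine starts at the root. Otherwise it starts at the vertex of depth $d_x$ on the spine of the parent, which exists by the last inequality. The branching depth is $O(1)$. For each position $x$ of $i$, set $f(x)=Z\varphi(x)/w_i$.

After sorting the types, the game is $\Lambda$-bounded with $\Lambda=Z^{10}$. Indeed, $\sigma_i\le Z^8w_i^2$ gives $f(x)\le B^5Z^9w_i$, and (T1) follows. The ratio of a smaller weight to a larger one is at most $1-1/(2nZ)$ if their $\omega$'s agree, and at most $3/4$ otherwise. This gives (T2). Finally, $r(x,z)>0$ only within a component, where weights differ by a factor of at most $2\Gamma Z^4$. This gives (T3).

\paragr{The Costs.}
Let $x$ and $z$ be positions of distinct switches $i$ and $j$. Let $J(x,z)$ be the strength of their bond, or $0$ if there is none. We claim that
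\begin{equation}\label{eq:err}
\bigl|w_iw_j\,r(x,z)/Z-J(x,z)\bigr|\le4\Gamma^2\sigma_i/Z .
\end{equation}
In different components, both terms vanish. For a bonded pair, $\omega_i\omega_jr(x,z)/Z=J(x,z)$, so the error is at most $3J(x,z)/Z\le3\Gamma\sigma_i/Z$.

In the remaining case, let $u$ be the lowest common ancestor of $x$ and $z$ in the forest. One of the two, say $x$, differs from $u$; the other case is symmetric. Let $v$ be the child of $u$ that is $x$ or an ancestor of $x$. Then $r(x,z)\le d_v$, so
\[ \frac{w_iw_j\,r(x,z)}{Z}\le4J_v\,\frac{\omega(x)}{\omega(v)}\,\frac{\omega(z)}{\omega(u)} . \]
Since $x$ and $z$ are not bonded, $x\ne v$ or $z\ne u$. By \eqref{eq:drop}, both ratios are at most $1$ and one is at most $\Gamma/Z$. As $J_v\le\Gamma\sigma_i$, this proves \eqref{eq:err}.

Summing over $j$, the number $(w_i/Z)\,C_i(x,s)$ is within $\sigma_i/16$ of the cost of $x$ in $\mathcal S'$. In a settled state, switch $i$ can therefore gain at most $2w_i^2/Z+\sigma_i/8\le8\sigma_i/Z+\sigma_i/8\le\sigma_i/4$, as required. \qed

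\subsection{The Proof of Lemma~\ref{lem:sym}}

\paragr{The Construction.}
Now $n$ is the number of types. Set
\[ K=16\Lambda^2,\qquad R=n(2K+1),\qquad g=8R\Lambda^2,\qquad \eps_0=1/(gR). \]
There are $R$ players, namely $2K+1$ of weight $w_i$ for each type $i$. Put $w_{n+1}=0$. For $i\le n$, let $t_i=1-w_{i+1}/w_i\in[1/\Lambda,1]$, and define
\[ L_1=g,\qquad L_{i+1}=L_i+gK\,(t_i+t_i^2/2). \]
Then $L_{n+1}\le g+\frac32ngK\le gR$. For a leaf $x$ of type $i$, let
\begin{equation}\label{eq:ell}
\ell_x=\Bigl\lfloor L_i+\frac{f(x)}{w_i}-r(x,x)-\frac K{w_i}\sum_z w(z)\,r(x,z)\Bigr\rfloor ,
\end{equation}
where $z$ ranges over all leaves. By (T1) and (T3), $|\ell_x-L_i|\le1+\Lambda+2nK\Lambda^2\le g/4$.

The origin is the root of the tree. To each leaf $x$ of type $i$ we attach a path of $g$ edges, the \emph{neck}. It is followed by $R$ parallel paths of $\ell_x$ edges each, the \emph{tails}, which end at $d$. Together they form \emph{lane $x$}, of \emph{level} $i$. We also add an \emph{escape lane} of level $n+1$. It has no neck, and consists of at least $R$ tails from $o$ to $d$, each of length $\lfloor L_{n+1}\rfloor$. Padding adds more of these tails. The network is an out-tree with merged leaves, and it has the stated size and branching depth.

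\paragr{Prices.}
Fix a $(1+\eps_0)$-approximate equilibrium. For every player, every lane has a tail that nobody else uses. The escape lane shows that the best response of a player of weight $w$ costs at most $gRw$. Therefore
\begin{equation}\label{eq:add}
\text{no player of weight $w$ can lower her cost by more than $w$.}
\end{equation}
Let $\pi_x$ be the sum of the loads on the edges from $o$ to the end of the neck of lane $x$, with $\pi_x=0$ for the escape lane. Write $k(x)$ for the level of $x$, and put
\[ U(w)=\min_x\,\bigl(\pi_x+L_{k(x)}w\bigr). \]
A player of weight $w$ in lane $x$ pays at least $\pi_x+(L_{k(x)}-g/4)w$. On a free tail of lane $z$, she would pay at most $\pi_z+(\Lambda+g+L_{k(z)}+g/4)w$. By \eqref{eq:add},
\begin{equation}\label{eq:star}
\pi_x+L_{k(x)}w\le U(w)+2gw\qquad\text{if a player of weight $w$ uses lane $x$.}
\end{equation}

\paragr{Step 1: The Players Are Sorted.}
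Suppose that a player of type $i$ is at level $k$, while a player of type $i'>i$ is at level $k'<k$. Apply \eqref{eq:star} to each of them, bound $U$ by the lane of the other, and add. The prices cancel, leaving $(L_k-L_{k'})(w_i-w_{i'})\le4gw_i$. But the left side is at least $(gK/\Lambda)(w_i/\Lambda)=16gw_i$, a contradiction. So the players can be listed with both types and levels nondecreasing.

\paragr{Step 2: Each Type Is at Its Own Level.}
For $0\le i\le n$, let $F_i$ be the number of players at levels at most $i$, minus $i(2K+1)$. Then $F_0=0$ and $F_n\le0$. We show that every $F_i$ is zero. Put $U_i^*=(gK+L_i)w_i$ and $e_i=U(w_i)-U_i^*$, so that $e_{n+1}=0$. Direct expansion gives
\[ U_i^*-U_{i+1}^*=L_it_iw_i+gKw_i\frac{t_i^2+t_i^3}{2}=L_{i+1}t_iw_i-gKw_i\frac{t_i^2}{2}. \]
Since $Kt_i^2\ge16$, we get
\begin{equation}\label{eq:margin}
L_it_iw_i+8gw_i\le U_i^*-U_{i+1}^*\le L_{i+1}t_iw_i-8gw_i .
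\end{equation}
Step 1 yields four facts for $1\le i\le n$.
\begin{itemize}
\item[(a)] \emph{If $F_{i-1}\le0\le F_i$, then $e_i\ge-2gw_i$.} All players of type $i$ are at level $i$. One of their lanes holds more than $K$ of them, so its price is at least $gKw_i$. Now apply \eqref{eq:star}.

\item[(b)] \emph{If $F_0,\dots,F_{i-1}\ge0\ge F_i$, then $e_i\le gw_i$.} Only players of type $i$ are at level $i$, so some lane $x$ of that level holds at most $K$ players. A player at any level $k$ has weight at most $w_{\min(k,i)}$. By (T3), every user of a tree edge on the way to $x$ thus has weight at most $\Lambda w_i$. These edges contribute at most $R\Lambda^2w_i=gw_i/8$ to $\pi_x$, and the neck contributes at most $gKw_i$.

\item[(c)] \emph{If $F_i>0$, then $e_i\le e_{i+1}-6gw_i$.} Some player of type $i+1$ uses a lane $x$ with $k(x)\le i$. By \eqref{eq:star},
\[ U(w_i)\le\pi_x+L_{k(x)}w_i\le U(w_{i+1})+2gw_{i+1}+L_it_iw_i . \]
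Combine this with the left inequality of \eqref{eq:margin}.

\item[(d)] \emph{If $F_i<0$, then $e_{i+1}\le e_i-6gw_i$.} Some player of type $i$ uses a lane $x$ with $k(x)\ge i+1$. By \eqref{eq:star},
\[ U(w_{i+1})\le\pi_x+L_{k(x)}w_{i+1}\le U(w_i)+2gw_i-L_{i+1}t_iw_i . \]
Combine this with the right inequality of \eqref{eq:margin}.
\end{itemize}
Suppose that $p$ is the first index with $F_p\ne0$. If $F_p>0$, let $q>p$ be the first index with $F_q\le0$. Then (a), (c) and (b) give
\[ -2gw_p\le e_p\le e_q-6gw_p\le-5gw_p . \]
If $F_p<0$, let $q>p$ be the first index with $F_q\ge0$, or $q=n+1$ if there is none. Then (a) or $e_{n+1}=0$, followed by (d) and (b), gives
\[ -2gw_p\le e_q\le e_p-6gw_p\le-5gw_p . \]
Both are impossible. So level $i$ holds exactly the players of type $i$.

\paragr{Step 3: Reading Off a Settled State.}
The two lanes of type $i$ hold $k>k'$ players, with $k+k'=2K+1$. Suppose $k\ge k'+3$. A player in the fuller lane pays at least $(gk+L_i-g/4)w_i$. Bounding the tree edges as in (b), she would pay at most $(g(k'+1)+L_i+g/4+g/8)w_i$ in the other lane. This contradicts \eqref{eq:add}. Hence $k=K+1$ and $k'=K$. Let $s_i$ be the leaf of the fuller lane.

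Take a player in lane $s_i$, and let $x$ be either leaf of type $i$. On a tail of lane $x$ that nobody else uses, she would pay exactly
\[ A(x)=\bigl(g(K+1)+\ell_x+r(x,x)\bigr)w_i+K\sum_zw(z)\,r(x,z)+\sum_{j\ne i}w_j\,r(x,s_j). \]
By \eqref{eq:ell}, $A(x)=(g(K+1)+L_i)w_i+C_i(x,s)-\theta_xw_i$ for some $\theta_x\in[0,1)$. Her present cost is at least $A(s_i)$, so \eqref{eq:add} gives $A(s_i)\le A(x)+w_i$. Therefore $C_i(s_i,s)\le C_i(x,s)+2w_i$, and $s$ is settled. \qed

\section{Technical Details from the Analysis of \algo{}}\label{app:algo}

\paragr{Description of the Algorithm.}
Scale the weights so that the largest is $1$. Let $\eta=\eps/18$, $Q=\lceil2nm/\eta\rceil$ and $W_k=Q^{-k}$. Let $T$ be the least integer with $(1+\eta)^T>m$, so $T=O(\eps^{-1}\log2m)$. Costs always refer to the players placed so far.

Let $\lambda_k$ be the least number of edges of an $o$--$d$ path that shares no edge with a placed player of weight greater than $W_k$. If there is no such path, $\lambda_k=\infty$. Note that $\lambda_k$ is nondecreasing in $k$. An index $a$ is \emph{flat} if $\lambda_{a+4}\le(1+\eta)\lambda_a<\infty$.

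Start with $a=-4$ and no player placed, and repeat the following round.
\begin{enumerate}
\item Set $b=a+4T+5$. Put all unplaced players of weight greater than $W_b$ on a path $P$ attaining $\lambda_{a+4}$.
\item Call a placed player \emph{frozen} if her weight exceeds $W_{a+1}$, \emph{guarded} if it lies in $(W_{a+3},W_{a+1}]$, and \emph{free} otherwise. While some guarded player is not $(1+8\eta)$-content, or some free player is not $(1+\eta)$-content, move her to a best response.
\item Find a path whose sum of loads $\beta$ is smallest. If all players are placed or $\beta\ge W_{b-1}$, put any remaining players on this path and stop. Otherwise replace $a$ by a flat index in $\{a+4,a+8,\dots,a+4T\}$.
\end{enumerate}
The flat index in Step 3 exists. Indeed, $\beta<W_{b-1}$ implies $\lambda_{a+4T+4}\le m$. If none of the $T$ candidates were flat, we would have $\lambda_{a+4T+4}>(1+\eta)^T>m$.

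Thus at the start of each round, $a$ is flat and all players heavier than $W_{a+4}$ are placed. Moreover, every placed player of weight at most $W_{a+1}$ is $(1+\eta)$-content, because she was free in the previous round.

\begin{lemma}\label{lem:round}
In a round with index $a$, Step 2 makes $Q^{O(T)}$ moves, and every player who moves has weight at most $W_{a+2}$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_a$, which does not change during the round. Before Step 1, a guarded player $i$ is $(1+\eta)$-content. Comparing with $P$ gives
\[ c_i\le(1+\eta)(w_i+nW_{a+4})|P|\le(1+\eta)^3\lambda w_i\le(1+7\eta)\lambda w_i . \]
Step 1 does not change her cost, since $P$ avoids her path. The same comparison shows that a free player placed earlier pays at most $2nmW_{a+3}$ before Step 1. So every free player pays at most $3nmW_{a+3}$ after it, and $\sum_{i\text{ free}}w_ic_i\le X$, where $X=3n^2mW_{a+3}^2$.

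At all times in the round, every guarded player $i$ satisfies
\begin{equation}\label{eq:low}
w_i|s_i|+\sum_{j:\,w_j>W_a}w_j|s_i\cap s_j|\ge\lambda w_i .
\end{equation}
This is because either $|s_i|\ge\lambda$, or her path meets a player of weight greater than $W_a\ge Qw_i\ge\lambda w_i$.

Take any initial segment of the moves. Let $M$ be the set of guarded players who move in it, and let $S=\sum_{i\in M}w_i^2$. Let $\Psi$ be the sum of the terms of \eqref{eq:potential} that involve a free player or a member of $M$. No other term changes. Initially $\Psi\le X+(1+7\eta)\lambda S$, and $\Psi\ge\lambda S$ throughout by \eqref{eq:low}. So $\Phi$ drops by at most $X+7\eta\lambda S$.

On the other hand, \eqref{eq:low} shows that each move of a guarded player $i$ lowers $\Phi$ by at least $8\eta\lambda w_i^2$. It follows that $\eta\lambda S\le X$. Hence $w_i^2\le X/\eta\le W_{a+2}^2$ for all $i\in M$, and the total drop is at most $8X$. Every move lowers $\Phi$ by at least $\eta W_b^2$, so there are at most $8X/(\eta W_b^2)=Q^{O(T)}$ moves.
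\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
The index $b$ grows in every round, so the number of rounds is at most linear in the input length. Each move needs only shortest path computations. Lemma~\ref{lem:round} then gives the running time.

A player placed in Step 3 pays at most $\beta+nmW_b\le(1+\eta)\beta$, and every path would cost her at least $\beta$. So she is $(1+\eta)$-content.

Any other player $i$ is $(1+8\eta)$-content after Step 2 of the last round in which she is not frozen. Let $c^*$ be her best response cost in the final configuration. We claim that, from that moment on, the cost of each path for her changes by at most $\eta c^*$.

If there is a further round, then by Lemma~\ref{lem:round} everyone who later moves or is placed has weight less than $w_i/Q$. The change is at most $nmw_i/Q\le\eta w_i\le\eta c^*$. If there is no further round, then either nothing changes, or $\beta\ge W_{b-1}$ and the change is at most $nmW_b\le\eta\beta\le\eta c^*$. This proves the claim. Her final cost is at most $(1+8\eta)(1+\eta)c^*+\eta c^*\le(1+\eps)c^*$.
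\end{proof}

\section{Technical Details from the Proofs of Theorems~\ref{thm:switch} and~\ref{thm:nmc}}\label{app:switch}

\subsection{Certificates}

Let $C$ be an instance of \cf{} with $\mu$ output bits. Let $S(y)$ be the first string of largest value among those at Hamming distance one from $y$. We must find $y$ with $C(S(y))\le C(y)$. We identify $b\in\{0,1\}^\mu$ with the binary number $b_1\dots b_\mu$, and write $\tau_j(b)$ for the $\mu$-bit number $b_1\dots b_{j-1}10\dots0$.

For each $j\le\mu$, take a circuit that tests $C(y)\ge\tau_j(\beta)$ on inputs $y,\beta_1,\dots,\beta_{j-1}$. Convert it to a CNF formula with one extra variable per gate. Then form the usual graph $G_j$ of this formula. Each variable $u$ gives two adjacent vertices $(u,0)$ and $(u,1)$. Each clause gives a clique with one vertex per literal, and the vertex of a literal ``$u=c$'' is also adjacent to $(u,1-c)$. Let $K_j$ be the number of variables plus the number of clauses.

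A \emph{$(j,b)$-certificate} is an independent set of $G_j$, of size at least $K_j$, that contains no vertex $(\beta_k,1-b_k)$ with $k<j$. Such a set has exactly one vertex from each variable pair and each clause clique. It therefore encodes a string $y$ with $C(y)\ge\tau_j(b)$. Conversely, if $C(y)\ge\tau_j(b)$, we can compute a $(j,b)$-certificate $I_j(y,b)$ in polynomial time. Otherwise we set $I_j(y,b)=\emptyset$.

Let $F$ be a circuit whose input is $b$ together with vertex sets $X_j$ of $G_j$, for $j\le\mu$, given as bit vectors. It reads a string $y$ from $X_j$ for the largest $j$ with $b_j=1$, taking bit $u$ to be $1$ if and only if $(u,1)\in X_j$. If $b=0$, it takes $y=0$. It outputs $I_j(S(y),b)$ for all $j$.

We build $F$, in polynomial size, from AND gates whose inputs may be negated. By inserting one-input gates, we arrange it in layers $1,\dots,D$ so that each layer reads only the previous one. The inputs form layer $0$, and the outputs lie in layer $D$.

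\subsection{The Gate Gadget}

Every on position in our system has fee $0$. Every off position has fee equal to the unit of its switch, except for the switches $\Acc$ below. A switch of unit $\sigma$ \emph{listens to} a position $x$ if a wire of strength $2\sigma$ leads from the position opposite to $x$ into its on position. In all uses, $x$ belongs to a switch of unit $B\sigma$. Listening to a switch means listening to its on position. We read on as $1$ and off as $0$.

A \emph{gate of height $h$} is a switch of unit $B^h$ and rank $0$ that listens to some positions and has no bonds. Being off costs it $B^h$. Being on costs $0$ if all these positions are chosen, and at least $2B^h$ otherwise. So in a stable state, it computes their conjunction. A \emph{copy} of a switch is a gate that listens only to that switch, or only to a copy of it.

\subsection{The Amplifier Gadget}

The amplifier $A(j,h)$ has an input switch $\In_v$ of unit $B^{h+1}$ for each vertex $v$ of $G_j=(V,E)$. It also reads $b_1,\dots,b_{j-1}$ from gates of height $h+5$. Its own switches are as follows. Each edge $\{u,v\}$ has two guards, $\Gd_{uv}$ and $\Gd_{vu}$, one of rank $2$ and one of rank $3$.
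\begin{center}
\begin{tabular}{lllll}
switch & unit & rank & listens to & $\alpha$\\\hline
$\Sel_v$, for $v\in V$ & $B^h$ & $1$ & $\In_v$ & $B^{h/2+2}/2$\\
$\Gd_{uv}$, for $\{u,v\}\in E$ & $B^h$ & $2$ or $3$ & $\In_u$ & $2B^{h/2+2}$\\
$\Out_v$, for $v\in V$ & $B^{h+2}$ & $2$ & $\Acc$ & $4B^{h/2}$\\
$\Acc$ & $B^{h+3}$ & $0$ & nothing & $4B^{h/2+1}$
\end{tabular}
\end{center}
The off position of $\Acc$ has fee $(2(|V|-K_j)+1)B^{h+3}$. The bonds are:
\begin{center}
\begin{tabular}{ll}
positions & strength\\\hline
$\Out_v$ on, $\Sel_v$ off & $2B^{h+2}$\\
$\Acc$ on, $\Sel_v$ off & $2B^{h+3}$\\
$\Sel_u$ on, $\Gd_{uv}$ off & $B^{h+4}$\\
$\Gd_{uv}$ on, $\Gd_{vu}$ on & $4B^{h+4}$
\end{tabular}
\end{center}
Finally, for $k<j$ and $c\in\{0,1\}$, a \emph{veto wire} of strength $2B^{h+4}$ leads from position $c$ of the gate holding $b_k$ into the on position of $\Sel_{(\beta_k,1-c)}$.

The \emph{input set} and the \emph{output set} consist of the vertices $v$ with $\In_v$ on and with $\Out_v$ on, respectively.

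\begin{lemma}\label{lem:amp}
In every stable state, the following hold for $A(j,h)$.
\begin{enumerate}
\item If $\Acc$ is on, the output set is a $(j,b)$-certificate.
\item If the input set is a $(j,b)$-certificate, $\Acc$ is on.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the set of $v$ with $\Sel_v$ on. Being off costs a guard at most $B^h+B^{h+4}$, so the two guards of an edge are not both on. Being off costs $\Sel_u$ at most $B^h+2B^{h+2}+2B^{h+3}\le B^{h+4}-B^h$. So if $u\in X$, all guards $\Gd_{uv}$ are on and no veto wire charges $\Sel_u$. It follows that $X$ is independent and contains no vertex $(\beta_k,1-b_k)$.

For $\Acc$, the cost of off minus the cost of on is $(2(|X|-K_j)+1)B^{h+3}$. Hence $\Acc$ is on exactly when $|X|\ge K_j$. For $\Out_v$, off costs one unit. On costs $0$ if $\Acc$ and $\Sel_v$ are both on, and at least two units otherwise. Hence $\Out_v$ is on exactly when both are. This proves the first claim.

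For the second claim, let the input set $I$ be a certificate, and suppose that $\Acc$ is off. Then all $\Out_v$ are off. We determine the other switches in turn.
\begin{itemize}
\item For $v\notin I$, the switch $\Sel_v$ costs $B^h$ when off and at least $2B^h$ when on. So it is off.
\item For $v\notin I$, each $\Gd_{vu}$ now costs $B^h$ when off and at least $2B^h$ when on. So it is off.
\item For $u\in I$, every neighbor $v$ lies outside $I$. Thus $\Gd_{uv}$ costs $0$ when on and at least $B^h$ when off. So it is on.
\item For $u\in I$, no veto wire charges $\Sel_u$. It costs $0$ when on and at least $B^h$ when off. So it is on.
\end{itemize}
Therefore $X=I$ and $|X|\ge K_j$, which forces $\Acc$ to be on. This is a contradiction.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
For $j\le\mu$, let $H_j=D+3(\mu-j)$. The system has three parts.
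\begin{itemize}
\item Layer $k\ge1$ of $F$ consists of gates of height $D+1-k$. Its outputs have height $1$.
\item For each $j$, there is a chain $A(j,0),\dots,A(j,H_j)$. The inputs of $A(j,0)$ are the gates that output $I_j(S(y),b)$. For $h\ge1$, the inputs of $A(j,h)$ are the switches $\Out_v$ of $A(j,h-1)$.
\item The bit $b_j$ is the switch $\Acc$ of $A(j,H_j)$. It has copies at heights $H_j+2,\dots,1$. The set $X_j$ is the output set of $A(j,H_j)$. Its bits have copies at heights $H_j+1,\dots,D+1$. The copies at height $D+1$ are the inputs of $F$.
\end{itemize}
The copies of $b_k$ that $A(j,h)$ needs do exist, since $h+5\le H_j+5\le H_k+2$ for $k<j$.

The number $n$ of switches, bonds and wires is polynomial and does not depend on $B$. So $B$ is well defined, and all numbers have polynomial length. Conditions (R1) and (R2) can be read off the tables and the definition of listening. For (R3), the bonds toward smaller rank are these: from $\Sel_v$ off to $\Acc$, from $\Out_v$ on to $\Sel_v$, from $\Gd_{uv}$ off to $\Sel_u$, and from the on position of a guard of rank $3$ to its partner. No position has two. For (R4), use the listed values of $\alpha$, and $\alpha=\sqrt\sigma$ for gates. Give label $1$ to the off position of each $\Sel_v$ and to the on position of every other switch.

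Now take a stable state. All gates compute correctly. Let $y$ be the string that $F$ reads. We first show $C(y)\ge b$. This is trivial if $b=0$. Otherwise, let $j$ be the largest index with $b_j=1$. By Lemma~\ref{lem:amp}, $X_j$ is a $(j,b)$-certificate, so $C(y)\ge\tau_j(b)=b$.

Suppose that $C(S(y))>b$. Let $j$ be the most significant bit where these numbers differ. Then $b_j=0$ and $C(S(y))\ge\tau_j(b)$. So the input set of $A(j,0)$ is a $(j,b)$-certificate. By Lemma~\ref{lem:amp} and induction on $h$, every $A(j,h)$ has $\Acc$ on and outputs a certificate. For $h=H_j$ this says $b_j=1$, a contradiction. Hence $C(S(y))\le b\le C(y)$, and $y$ solves \cf{}.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:nmc}}

We reduce from a regular switch system of size $n$, and let $\eps\le1/(2B^6)$. Switch $i$ becomes a vertex of weight $\alpha_i$, whose side is the label of its chosen position. Each bond becomes an edge.

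\paragr{Wires.}
Consider a wire of strength $J$ from position $x$ of switch $i$ to position $z$ of switch $j$. If $x$ and $z$ have the same label, let $i'=i$. Otherwise, let $i'$ be a new vertex of weight $32J/\alpha_i$ adjacent to $i$. Write $\alpha$ for the weight of $i'$. Choose powers of two $k$ and $l$ with $\min(k,l)=1$ and $k/l=\alpha\alpha_j/(4J)$. By (R2) and (R4), both are at most $B^{O(1)}$. Add $l$ disjoint copies of the following graph:
\begin{itemize}
\item a vertex $u$ of weight $4\alpha_j/k$, adjacent to $i'$;
\item a vertex $u'$ of weight $J/(l\alpha_j)$, adjacent to $j$;
\item $k$ internally disjoint paths $u,p,p',u'$, where $p$ has weight $2J/(l\alpha_j)$ and $p'$ has weight $2\alpha_j/k$.
\end{itemize}
At every new vertex, the neighbors toward $i$ weigh exactly twice as much as the neighbors toward $j$. By induction from $i$, in a $(1+\eps)$-approximate equilibrium each new vertex is opposite to its neighbors toward $i$. So all copies of $u'$ are on the side of $i'$. They have total weight $J/\alpha_j$, and their side is the label of $z$ exactly when $x$ is chosen. The neighbors of $i$ in this gadget weigh at most $32J/\alpha_i$ in total.

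\paragr{Fees.}
For a switch $i$, let $\Delta_i$ be the cost of its position labeled $1$ minus the cost of its position labeled $0$. Let $E_i$ be $\alpha_i$ times the difference between the weight of its neighbors on side $1$ and the weight of its neighbors on side $0$.

A bond or incoming wire of strength $J$ at the position labeled $1$ contributes $J$ to $E_i$ if its other end is chosen, and $-J$ otherwise. At the position labeled $0$, the signs are reversed. Together, bonds and incoming wires thus contribute $2\Delta_i-\kappa_i$, where $\kappa_i$ does not depend on the state and $|\kappa_i|\le(n+2)B^5\sigma_i\le B^6\sigma_i$.

If $\kappa_i\ne0$, give $i$ one more neighbor, of weight $|\kappa_i|/\alpha_i$. We force it to side $1$ if $\kappa_i>0$ and to side $0$ otherwise. To do so, add two adjacent supervertices, each four times as heavy as all non-supervertices together. They lie on opposite sides in every $(1+\eps)$-approximate equilibrium, and we name the sides after them. Joining a new neighbor to one supervertex forces it to the side of the other.

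\paragr{Correctness.}
Outgoing wires contribute at most $32n\cdot2\sigma_i/B\le\sigma_i/4$ to $E_i$ in absolute value. So $|E_i-2\Delta_i|\le\sigma_i/4$. Also, $\alpha_i$ times the total weight of the neighbors of $i$ is at most $2B^6\sigma_i$. If $i$ is on side $1$, the equilibrium condition gives $E_i\le2\eps B^6\sigma_i\le\sigma_i$, and hence $\Delta_i<\sigma_i$. If $i$ is on side $0$, it gives $-\Delta_i<\sigma_i$ in the same way. So the state is stable.

Finally, add isolated vertices until $N^{-\delta}\le1/(2B^6)$. The graph has polynomial size, and Theorem~\ref{thm:switch} completes the proof. \qed

\end{document}
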